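\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Approximation by solutions of elliptic equations\\ in the Zygmund norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the compact sets on which approximation by solutions of a homogeneous elliptic equation of order $r$ is possible in the Zygmund norm of order $r$. The criterion compares two densities given by a dyadic recursion. We also show that Vitushkin's condition in its usual form is not sufficient, and we find the critical exponent for the size of a boundary that guarantees approximation.
\end{abstract}

\section{Introduction}

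Let $L$ be a homogeneous elliptic operator of order $r\ge1$ with constant complex coefficients in $\RR^n$, $n\ge2$. The \emph{Zygmund class} $\Lambda^r$ consists of the functions with bounded continuous derivatives up to order $r-1$, each derivative $g$ of order $r-1$ satisfying
$$|g(x+y)+g(x-y)-2g(x)|\le C|y|.$$
Let $\lambda^r$ be the closure of $C_c^\infty(\RR^n)$ in $\Lambda^r$. For a nonempty compact set $X$ with interior $X^\circ$, put
$$A(X)=\{f\in\lambda^r:\ Lf=0\text{ in }X^\circ\},$$
and let $H(X)\subseteq A(X)$ be the closure in $\lambda^r$ of the functions that satisfy $Lf=0$ in a neighborhood of $X$. The \emph{approximation problem} is to describe the sets $X$ for which $H(X)=A(X)$. For $L=\bar\partial$ this is the problem of rational approximation in the small Zygmund class.

In other norms the question has a long history, surveyed in \cite{V4}. For $\bar\partial$ it was solved by Vitushkin \cite{Vi} in the uniform norm, by O'Farrell \cite{OF} in the H\"older norms of exponent $s<1$, and by Verdera in BMO \cite{V1} and in $C^m$, $m\ge1$ \cite{V2}. Other operators are treated in \cite{V3,MNOV,PT}. Below the order of the operator, the known criteria compare the capacities of $X^\circ$'s complement and of $X$'s complement in small discs. O'Farrell's capacity is Hausdorff content of dimension $1+s$, which becomes area at $s=1$. Area does not govern the Zygmund class, however, since compact null sets can carry Zygmund measures \cite{Ka}. Work at this endpoint has dealt with such measures and with removable sets \cite{Ma,CD}, and with a related approximation problem for Bloch functions \cite{Li}. To our knowledge no criterion for $H(X)=A(X)$ was known, even for $\bar\partial$ and sets without interior. We give one for every $L$ and every $X$.

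\medskip

Distances are taken in the maximum norm. For $k\ge0$ and $j\in\ZZ^n$, let
$$\varphi(x)=\prod_{i=1}^n(1-|x_i|)_+,\qquad \varphi_{k,j}(x)=\varphi(2^kx-j),\qquad Q_{k,j}=2^{-k}\big(j+[-1,1]^n\big).$$
The \emph{children} of $j$ are the points $2j+e$, $e\in\{-1,0,1\}^n$, with weights $p_e=2^{-n}\varphi(e/2)$, whose sum is $1$. For a function $v$ on $\ZZ^n$, let
$$Rv(j)=\sum_ep_e\,v(2j+e),$$
and call its Lipschitz constant $\Lip(v)$ the \emph{slope} of $v$. A sequence $(a_k)$ of functions on $\ZZ^n$ is a \emph{martingale} if $a_k=Ra_{k+1}$, and a \emph{submartingale} if $a_k\le Ra_{k+1}$.

We attach two densities to $X$. For $0\le k<N$, define
\begin{equation}\label{rec}
\begin{split}
\kappa^N_N(j)&=\dist\big(j,\{i:\ Q_{N,i}\cap X\ne\emptyset\}\big),\\
\kappa^N_k(j)&=\min_{i\in\ZZ^n}\big\{R\kappa^N_{k+1}(i)+|i-j|\big\}.
\end{split}
\end{equation}
These numbers increase with $N$, and we set
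$$\kappa_k(j)=\lim_{N\to\infty}\kappa_k^N(j)\in[0,\infty],\qquad \hat\kappa_k(j)=\max_{|i-j|\le1}\kappa_k(i).$$
The second density, $\kappa_k^*(j)$, is the supremum of $a_k(j)$ over the nonnegative submartingales $(a_l)_{l\ge k}$ whose slopes are at most $1$ and tend to $0$, and which satisfy $a_l(i)=0$ whenever $Q_{l,i}\subset X^\circ$. It can also be obtained from a recursion like (\ref{rec}), as explained in Section \ref{discrete}. Both densities depend only on which cubes meet $X$ and which lie in $X^\circ$.

\begin{theorem}\label{main}
Let $X\subset\RR^n$ be compact and nonempty.
\begin{itemize}
\item[(a)] A function $f\in\lambda^r$ belongs to $H(X)$ if and only if there is $C>0$ such that $2^{kn}|\langle Lf,\varphi_{k,j}\rangle|\le C\hat\kappa_k(j)$ for all $k,j$.
\item[(b)] $H(X)=A(X)$ if and only if there is $C>0$ such that $\kappa_k^*(j)\le C\hat\kappa_k(j)$ for all $k,j$.
\end{itemize}
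\end{theorem}

In particular, the answer does not depend on $L$. When $X^\circ$ is empty, the condition in (b) reads $\kappa\equiv\infty$. In general, a thick complement is not enough.

\begin{theorem}\label{thick}
There is a compact set $X=\overline{X^\circ}$, with connected complement, such that every cube centered at a point outside $X^\circ$ has at least a quarter of its volume outside $X$, and yet $H(X)\ne A(X)$.
\end{theorem}

In the plane, rational approximation on this set is possible uniformly, in every H\"older norm of exponent less than $1$, and in $C^1$, by the results quoted above. We shall also see that the set satisfies
\begin{equation}\label{naive}
\gamma(Q\setminus X^\circ)\le C\gamma(3Q\setminus X)\quad\text{for all cubes $Q$ of side at most }1,
\end{equation}
where $\gamma$ is the natural capacity of the Zygmund class. The literal analogue of Vitushkin's theorem is therefore false. The reason is that $\gamma(Q)\le C|Q|$, so that $\gamma$ does not detect large densities, whereas $\kappa$ and $\kappa^*$ do.

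A small boundary is enough. For $0<a<1$, let $\mathcal H_a$ be the Hausdorff measure with gauge $t^n\exp\big((\log_2\frac1t)^a\big)$.

\begin{theorem}\label{size}
\begin{itemize}
\item[(a)] If $\mathcal H_a(\partial X)=0$ for some $a>1/2$, then $H(X)=A(X)$. This applies whenever $\partial X$ has Hausdorff dimension less than $n$.
\item[(b)] For each $a<1/2$ there is a compact set $X=\overline{X^\circ}$, with connected complement, such that $\mathcal H_a(\partial X)=0$ and $H(X)\neq A(X)$.
\end{itemize}
\end{theorem}

We do not decide the case $a=1/2$. For holomorphic Zygmund functions, sets that are null for the gauge $t^2\log\frac1t$ are already removable (see \cite{CD}). So in (b) approximation fails although the whole boundary is removable.

In Section \ref{discrete} we prove the discrete counterparts of these results. In Section \ref{continuous} we transfer them to $\RR^n$. The main step there is a linear procedure that moves a charge to finer and finer scales, guided by a submartingale. Each move changes the charge by atoms with mean zero, whose size depends on the slope of the submartingale and not on its height. This takes the place of Vitushkin's localization.

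Replacing a capacity by a dyadic one that can be computed recursively is an established technique: see \cite{BP} for logarithmic capacity and \cite{Ar} for condensers. A tree does not compare adjacent cubes with different parents, and for this reason we work with overlapping cubes. The use of martingales for Zygmund measures is due to Kahane \cite{Ka} and Makarov \cite{Ma}, and our examples are built on a variant of Kahane's measure. The estimates for atoms are those of \cite{FJ}.

\section{Densities on the dyadic lattice}\label{discrete}

\paragraph{Martingales.} The cube $Q_{k,j}$ is the support of $\varphi_{k,j}$ and contains the cubes $Q_{k+1,2j+e}$. We have $\sum_j\varphi_{k,j}=1$, $\int\varphi_{k,j}=2^{-kn}$, and
\begin{equation}\label{refine}
\varphi_{k,j}=\sum_e2^np_e\,\varphi_{k+1,2j+e},\qquad \sum_{(j,e):\ 2j+e=i}2^np_e=1\quad(i\in\ZZ^n).
\end{equation}
Hence the \emph{averages}
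$$w_k(j)=2^{kn}\langle w,\varphi_{k,j}\rangle$$
of a function $w$ form a martingale. The modulus of a martingale and the positive part of a submartingale are submartingales. The oscillation of $v$ on the children of a point is at most $2\Lip(v)$.

\begin{lemma}\label{max}
The sequence $(\kappa_k^N)_{k\le N}$ is a nonnegative submartingale with slopes at most $1$, and $\kappa_k^N\le\kappa_k^{N+1}$. If $(a_l)_{k\le l\le N}$ is a nonnegative submartingale with slopes at most $\theta$, and $a_N(j)=0$ whenever $Q_{N,j}$ meets $X$, then $a_k\le\theta\kappa^N_k$.
\end{lemma}

\begin{proof}
By (\ref{rec}), $\kappa_k^N$ is the largest minorant of $R\kappa^N_{k+1}$ with slope at most $1$. This gives the first assertion. It also gives the last one, by downward induction from $a_N\le\theta\kappa_N^N$.

If $\kappa_N^N(j)=d\ge1$, the cubes $Q_{N+1,i}$ with $|i-2j|\le2d-1$ miss $X$. So $\kappa_{N+1}^{N+1}\ge2d-1\ge d$ on the children of $j$. Thus appending $\kappa_{N+1}^{N+1}$ to $(\kappa_k^N)_{k\le N}$ gives a submartingale, and the last assertion yields $\kappa_k^N\le\kappa_k^{N+1}$.
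\end{proof}

The same induction computes $\kappa^*$. Given a sequence $\epsilon_l\in(0,1]$ tending to $0$, start from $\epsilon_N\dist(j,\{i:Q_{N,i}\subset X^\circ\})$ and apply (\ref{rec}) with $\epsilon_k|i-j|$ in place of $|i-j|$. As $N\to\infty$ the results decrease to the largest competitor for $\kappa^*$ with slopes at most $\epsilon_l$ (they are infinite if $X^\circ=\emptyset$). Then $\kappa^*$ is the supremum over all such sequences.

In Lemma \ref{max} the submartingale must vanish near $X$ at a single level. The next lemma allows it to do so at different levels in different places.

\begin{lemma}\label{stop}
Let $(v_k)_{k\ge0}$ be a nonnegative submartingale with slopes at most $\theta$, such that $v_k(j)=0$ whenever $Q_{k,j}\subset X^\circ$. Suppose that finitely many cubes $Q^i=Q_{k_i,j_i}$ cover $\partial X$, and that $v_{k_i}(j)=0$ for $|j-j_i|\le2$. Then $v_k\le2\theta\kappa_k$ for $k<\min k_i$.
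\end{lemma}

\begin{proof}
Assume $\theta=1$. Let
$$\delta_k(j)=2^k\dist\Big(Q_{k,j},\bigcup_{k_i\le k}Q^i\Big)\in\{0,1,2,\dots,\infty\},\qquad a_k=\min(v_k,2\delta_k).$$
The slopes of $a$ are at most $2$. If $k_i=k+1$, then for every $l\in\ZZ^n$,
$$2^{k+1}\dist(Q_{k+1,l},Q^i)=(|l-j_i|-2)_+\ge v_{k+1}(l).$$
So these cubes do not affect $a_{k+1}$. The remaining cubes give $a_{k+1}\ge\min(v_{k+1},4\delta)$ on the children of $j$, where $\delta=\delta_k(j)$.

We check that $a_k(j)\le Ra_{k+1}(j)$. This is trivial if $\delta=0$, so let $\delta\ge1$. If $v_{k+1}\le4\delta$ on all children of $j$, then $Ra_{k+1}(j)\ge Rv_{k+1}(j)\ge v_k(j)$. Otherwise $v_{k+1}\ge4\delta-2\ge2\delta$ on all of them, and $Ra_{k+1}(j)\ge2\delta$.

Let $N=\max k_i$. A cube $Q_{N,j}$ that meets $X$ either meets $\partial X$ or lies in $X^\circ$, and in both cases $a_N(j)=0$. Now apply Lemma \ref{max}, noting that $a_k=v_k$ for $k<\min k_i$.
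\end{proof}

\paragraph{Small boundaries.} The exponent $1/2$ comes from the fact that a martingale with bounded increments rarely exceeds $k^a$ at time $k$ when $a>1/2$.

\begin{theorem}\label{sizeD}
Let $1/2<a<1$ and $\mathcal H_a(\partial X)=0$. Let $u$ be a real martingale with slopes at most $1/2$, such that $u_k(j)=0$ whenever $Q_{k,j}\subset X^\circ$. Then $|u_k|\le C(n,a)\kappa_k$ for all $k$.
\end{theorem}

\begin{proof}
\emph{Step 1: truncation at height about $k^a$.} For $m\ge1$, put $N_m=2^m$, $M_m=N_m^a$ and $\beta_m=M_m/N_m\le1$. Note that
$$\beta_m^2N_m=\beta_mM_m=2^{m(2a-1)}.$$
For $0\le k\le N_m$ and $y\in\RR$, let
$$\zeta_{m,k}(y)=\beta_m^{-1}\log\Big(1+2e^{-\beta_mM_m+\beta_m^2(N_m-k)/2}\cosh\beta_my\Big).$$
The exponent lies between $-\beta_mM_m$ and $-\beta_mM_m/2$. Hence
\begin{equation}\label{zeta}
\begin{gathered}
(|y|-M_m)_+\le\zeta_{m,k}(y)\le2\beta_m^{-1}e^{-\beta_mM_m/2}\cosh y,\\
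|\zeta_{m,k}'(y)|\le\min\big(1,e^{\beta_m(|y|-M_m/2)}\big).
\end{gathered}
\end{equation}
On the children of $j$, the function $u_{k+1}-u_k(j)$ has mean zero and modulus at most $1$. Hoeffding's inequality gives $R\cosh(\beta_mu_{k+1})\le e^{\beta_m^2/2}\cosh(\beta_mu_k)$. By concavity of the logarithm,
\begin{equation}\label{super}
R\,\zeta_{m,k+1}(u_{k+1})\le\zeta_{m,k}(u_k)\qquad(k<N_m).
\end{equation}
Fix $m_0\geq1$, let $m(k)$ be the least $m\ge m_0$ with $N_m\ge k$, and put
$$\Psi_k(y)=\Big(|y|-\sum_{m\ge m(k)}\zeta_{m,k}(y)\Big)_+.$$
Since $m(k)$ is nondecreasing, (\ref{super}) shows that $\Psi_k(u_k)$ is a submartingale. By (\ref{zeta}),
\begin{equation}\label{cap}
\Psi_k\le M_{m(k)}\le2k^a\quad\text{for }k\ge N_{m_0},
\end{equation}
and $\Psi_k(y)\to|y|$ as $m_0\to\infty$, for fixed $k$ and $y$.

Suppose $\Psi_k(y)>0$. The first two terms of the sum give $|y|<M_{m(k)}+M_{m(k)+1}\le3M_{m(k)}$. For $m\ge m(k)+8$ we then have $|y|\le M_m/4$, and so $|\zeta'_{m,k}(y)|\le e^{-\beta_mM_m/4}$. These bounds are summable in $m$. Thus $\Psi_k$ is Lipschitz with a constant depending only on $a$.

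\emph{Step 2: removal of the boundary.} Fix $k$ and $\delta>0$. Since $\partial X$ is compact and $\mathcal H_a$-null, it is covered by finitely many cubes $Q^i=Q_{k_i,j_i}$ with
$$k_i>\max(k,N_{m_0}),\qquad\sum_i2^{-nk_i}\exp(k_i^a)\le\delta.$$
Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and set
$$F=\sum_i\exp(k_i^a)\one_{3Q^i},\qquad w=\log^+\mathcal MF.$$
By the theorem of Coifman and Rochberg \cite{CR}, $\|\log\mathcal MF\|_{BMO}\le C(n)$. So the martingale $(w_l)$ has slopes at most $C(n)$. The weak type inequality gives
$$\int w=\int_0^\infty|\{\mathcal MF>e^s\}|\,ds\le C\delta.$$
Also $w\ge k_i^a$ a.e.\ on $3Q^i$, so $w_{k_i}(j)\ge k_i^a$ for $|j-j_i|\le2$.

By (\ref{cap}), the submartingale $v_l=(\Psi_l(u_l)-2w_l)_+$ satisfies the hypotheses of Lemma \ref{stop}, with $\theta=C(n,a)$. Therefore
$$\Psi_k(u_k)\le C(n,a)\kappa_k+C2^{kn}\delta.$$
Let $\delta\to0$, and then $m_0\to\infty$.
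\end{proof}

\paragraph{Kahane's measure.} For $N\ge1$, let $\epsilon_N$ be the largest power of $1/2$ not exceeding $1/\log_2(N+1)$. We define step functions $d_N\ge0$ on $\RR$, constant on the $4$-adic intervals of length $4^{-N}$ (those of \emph{generation} $N$). Start from $d_0=\one_{[0,1]}$, and call an interval of generation $N$ \emph{alive} if $d_N>0$ on it.

On intervals of generation $N-1$ that are not alive, set $d_N=0$. If $I$ is alive and $d_{N-1}=v$ on $I$, give its four quarters the values
$$v+s\epsilon_N,\qquad v-s\epsilon_N,\qquad v-t\epsilon_N,\qquad v+t\epsilon_N.$$
Here $s=1$ if the value on the left neighbor of $I$ exceeds $v$, and $s=-1$ otherwise. The sign $t$ is defined in the same way from the right neighbor. Since $v$ is a positive multiple of $\epsilon_N$, the new values are nonnegative.

Let $\sigma_N$ be the largest jump of $d_N$. The rule moves unequal neighbors towards each other and keeps equal ones equal at their common endpoint, so
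$$\sigma_N\le\max(2\epsilon_N,\sigma_{N-1}-\epsilon_N).$$
As $\epsilon_N\downarrow0$ and $\sum\epsilon_N=\infty$, it follows that $\sigma_N\to0$.

Let $K_N$ be the union of the closed alive intervals of generation $N$, and let $K=\bigcap K_N$. The measures $d_N\,dx$ converge to a probability measure $\mu$ on $K$. It has no atoms, because $d_N\le N+1$. The two halves of any $4$-adic interval have the same $\mu$-measure.

For a uniformly distributed point of $[0,1]$, each step consists of the choice of a half and the choice of a sign, and these are independent fair coins. So $d_N$ is the walk $1+S_N$, with $S_N=\sum_{l\le N}\pm\epsilon_l$, absorbed at $0$. The walk cannot jump over $0$, and the reflection principle gives $|K_N|=P(-1<S_N\le1)$. By Erd\H os' inequality \cite{Er}, $S_N$ lies in a given half-open interval of length $2\epsilon_N$ with probability at most $\binom N{\lfloor N/2\rfloor}2^{-N}\le N^{-1/2}$. Hence
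\begin{equation}\label{survive}
|K_N|\le C N^{-1/2}\log(N+1),\qquad |K|=0.
\end{equation}

\paragraph{Two sets on the line.} Call a compact set $Y\subset[0,1]$ \emph{obstructed} if $|\partial Y|=0$, $K\cap Y^\circ=\emptyset$, and there is a function
\begin{equation}\label{obs}
g=\one_{[0,1]}+\sum_it_i\alpha_i,\qquad\sum_i|t_i||I_i|<\infty,
\end{equation}
that vanishes a.e.\ outside $Y$. Here each $\alpha_i$ is a step function supported in an interval $I_i\subset[0,1]$, with at most three steps, $|\alpha_i|\le2$ and $\int\alpha_i\,dx=\int\alpha_i\,d\mu=0$.

\begin{lemma}\label{lineA}
There is an obstructed set $Y$ such that every interval centered at a point outside $Y^\circ$ has at least a quarter of its length outside $Y$.
\end{lemma}

\begin{proof}
Call \emph{gaps} the components $G$ of $(0,1)\setminus K$, and let $G'$ be the closed middle third of $G$. Put $Y=K\cup\bigcup G'$. Since $|K|=0$, the set $Y^\circ$ is the union of the open middle thirds, $|\partial Y|=0$, and
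$$g=\one_{[0,1]}+\sum_G(3\cdot\one_{G'}-\one_G)$$
vanishes a.e.\ outside $Y$. So $Y$ is obstructed.

Let $y\notin Y^\circ$ and $\rho>0$. One of the intervals $(y-\rho,y)$ and $(y,y+\rho)$ has the following property: whenever it meets some $G'$, its intersection with $G$ is a segment starting at an endpoint of $G$. At most half of such a segment lies in $G'$. So at least half of that interval lies outside $Y$.
\end{proof}

\begin{lemma}\label{lineB}
For each $a<1/2$ there is an obstructed set $Y$ such that $\mathcal H_a(\partial Y\times[0,1]^{n-1})=0$.
\end{lemma}

\begin{proof}
Choose $2<\beta<1/a$. Let $N_i=\lceil i^\beta\rceil$ for $i\ge1$, and let $\nu(N)$ be the number of $i$ with $N_i<N$. We declare some alive intervals \emph{active}, starting with $[0,1]$. Let $I$ be active of generation $N$.
\begin{itemize}
\item If $N$ is not one of the $N_i$, all alive quarters of $I$ are active.
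\item If $N=N_i$, the open right half of $I$ is called a \emph{hole}, and only the alive quarters in the left half are active.
\end{itemize}
Let $Y$ be $[0,1]$ minus the holes, and let $E_N$ be the union of the closed active intervals of generation $N$. Since halves and signs are chosen independently,
\begin{equation}\label{active}
|E_N|=2^{-\nu(N)}|K_N|.
\end{equation}
Let $h_I$ be $1$ on the left half of $I$ and $-1$ on its right half, and put
$$g=\one_{[0,1]}+\sum_i2^{\nu(N_i)}\sum_{\substack{I\text{ active}\\ \text{of generation }N_i}}h_I.$$
By induction, the sum over generations less than $N$ equals $2^{\nu(N)}$ on the active intervals of generation $N$, and vanishes on the holes made so far. Hence $g=0$ a.e.\ outside $Y$. By (\ref{active}) and (\ref{survive}), the series $\sum|t_i||I_i|$ in (\ref{obs}) equals
$$\sum_i|K_{N_i}|\le C\sum_ii^{-\beta/2}\log(i+1)<\infty.$$

An alive interval is either active or contained in the closure of a hole, and an active interval of generation $N_i$ contains a hole. So every point of $K$ is a limit of points of holes, and $K\cap Y^\circ=\emptyset$.

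Finally, $\partial Y$ is contained in the union of $\bigcap E_N$ and a countable set. In particular $|\partial Y|=0$. The set $E_N\times[0,1]^{n-1}$ is covered by at most $4^{nN}2^{-\nu(N)}$ cubes of side $4^{-N}$, and $2^{-\nu(N)}\exp((2N)^a)\to0$ because $1/\beta>a$. Hyperplanes are $\mathcal H_a$-null, and the lemma follows.
\end{proof}

\section{Distributions vs.\ discrete martingales}\label{continuous}

\paragraph{Besov spaces.} Let $(\psi_m)_{m\ge0}$ be the kernels of a Littlewood--Paley decomposition. The spaces $B=B^0_{\infty,\infty}$ and $B_1=B^0_{1,1}$ have the norms
$$\|T\|=\sup_m\|\psi_m*T\|_\infty,\qquad\|g\|_{B_1}=\sum_m\|\psi_m*g\|_1.$$
Let $b$ be the closure of $C_c^\infty$ in $B$. Put $U=\RR^n\setminus X$, and let $b(U)$ be the closure of $C_c^\infty(U)$ in $B$. We use the following standard facts; see \cite{Tr} and \cite[Chapter 13]{Ta}.
\begin{itemize}
\item[(i)] $b^*=B_1$ and $B_1^*=B$. Moreover $L^\infty\subset B$, $B_1\subset L^1$, and $C_c^\infty$ is dense in $B_1$.
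\item[(ii)] Multiplication by a smooth function $\chi$ has norm at most $C\|\chi\|_{C^1}$ on $B$.
\item[(iii)] $\Lambda^r=B^r_{\infty,\infty}$, and $L$ is bounded from $\lambda^r$ to $b$. If $\Phi$ is a fundamental solution of $L$ and $\chi\in C_c^\infty$, then $T\mapsto\chi\cdot\big(\Phi*(\chi T)\big)$ is bounded from $b$ to $\lambda^r$.
\end{itemize}

A \emph{layer} of level $l$ and size $\theta$ is a sum $\sum_j\alpha_j$, where $\alpha_j$ is Lipschitz, supported in $2Q_{l,j}$, and satisfies $\int\alpha_j=0$ and $|\nabla\alpha_j|\le\theta2^l$. The proof of the next lemma is at the end of the paper.

\begin{lemma}\label{est}
\begin{itemize}
\item[(a)] For $g\in BV$, $\|g\|_{B_1}\le C\big(\|g\|_1+\|g\|_1^{1/2}\|\nabla g\|_1^{1/2}\big)$. If moreover $\int g=0$ and $g$ is supported in a cube of side $\ell\le10$, then $\|g\|_{B_1}\le C(\|g\|_1+\ell\|\nabla g\|_1)$.
\item[(b)] If $A_l$ is a layer of level $l$ and size $\theta$ for $k\le l\le N$, then $\|\sum A_l\|\le C\theta$, and $|\langle\sum A_l,\eta\rangle|\le C_\eta\theta2^{-k}$ for each $\eta\in C_c^\infty$.
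\item[(c)] Kahane's measure $\mu$ belongs to $b(\RR)$.
\end{itemize}
\end{lemma}

By (a), the averages $T_k(j)=2^{kn}\langle T,\varphi_{k,j}\rangle$ of $T\in B$ are defined. They form a martingale with
\begin{equation}\label{slopes}
\|T_0\|_\infty\le C\|T\|,\qquad\Lip(T_k)\le C\|T\|.
\end{equation}
If $T\in b$, then by density $\Lip(T_k)\to0$ as $k\to\infty$, and $T_k(j)\to0$ as $|j|\to\infty$ for each $k$. If $T$ vanishes in $X^\circ$, then $T_k(j)=0$ whenever $Q_{k,j}\subset X^\circ$.

\begin{lemma}\label{reduce}
A function $f\in\lambda^r$ is in $H(X)$ if and only if $Lf\in b(U)$. Moreover, $H(X)=A(X)$ if and only if every $T\in b$ that vanishes in $X^\circ$ belongs to $b(U)$.
\end{lemma}

\begin{proof}
Cutting off at infinity and mollifying are uniformly bounded operations that converge to the identity on $C_c^\infty$, hence on $b$. So an element of $b$ that vanishes near $X$ belongs to $b(U)$. It follows that $Lf\in b(U)$ for $f\in H(X)$.

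Take $\chi\in C_c^\infty$ equal to $1$ near $X$, and let $J$ be the operator in (iii). Then $LJT=T$ near $X$. If $S_i\in C_c^\infty(U)$ and $S_i\to Lf$ in $B$, the functions $f-J(Lf-S_i)$ converge to $f$ and are annihilated by $L$ near $X$. This proves the first assertion, and the ``if'' part of the second.

Suppose that $H(X)=A(X)$ and that $T\in b$ vanishes in $X^\circ$. Then $JT\in A(X)$, so $LJT\in b(U)$. Since $T-LJT$ vanishes near $X$, also $T\in b(U)$.
\end{proof}

\paragraph{Moving a charge along a submartingale.} For functions $q,v$ on $\ZZ^n$, consider
\begin{equation}\label{layer}
\sum_jq(j)\sum_e2^np_e\big[v(2j+e)-Rv(j)\big]\varphi_{l+1,2j+e}.
\end{equation}
The inner sum is supported in $Q_{l,j}$ and has integral zero. So (\ref{layer}) is a layer of level $l$ and size $C\|q\|_\infty\Lip(v)$.

\begin{lemma}\label{transport}
Let $(a_l)_{l\ge k}$ be a nonnegative submartingale, of finite or infinite length. Let $m_k$ be a finitely supported function on $\ZZ^n$ with $|m_k|\le\theta a_k$. Then there are finitely supported functions $m_l$, $l>k$, with $|m_l|\le\theta a_l$, such that the functions
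$$S^l=\sum_jm_l(j)\varphi_{l,j}$$
have the following properties.
\begin{itemize}
\item[(a)] $S^{l+1}-S^l$ is a layer of level $l$ and size $C\theta\Lip(a_{l+1})$.
\item[(b)] If $m_k\ge0$, then $S^l\ge0$ and $\int_{Q_{k,j}}S^l\ge2^{-kn}m_k(j)$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $m_l$ with $|m_l|\le\theta a_l\le\theta Ra_{l+1}$, put $q=m_l/Ra_{l+1}$, with $0/0=0$. Thus $|q|\le\theta$. Define
$$m_{l+1}(i)=a_{l+1}(i)\sum_{(j,e):\ 2j+e=i}2^np_e\,q(j).$$
The second identity in (\ref{refine}) gives $|m_{l+1}|\le\theta a_{l+1}$. The first shows that $S^{l+1}-S^l$ is (\ref{layer}) with $v=a_{l+1}$. This proves (a).

The construction is linear and preserves positivity. By (a), it preserves the integral. If $m_k$ is supported at the single point $j$, every $S^l$ is supported in $Q_{k,j}$. These facts give (b).
\end{proof}

\begin{theorem}\label{individual}
Let $T\in b$.
\begin{itemize}
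\item[(a)] If $T\in b(U)$, then $|T_k(j)|\le\kappa_k(j)\sup_{l\ge k}\Lip(T_l)$ whenever $\kappa_k(j)$ is finite.
\item[(b)] If $|T_k|\le C_0\hat\kappa_k$ for some $C_0>0$ and all $k$, then $T\in b(U)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $S\in C_c^\infty(U)$. For large $N$, $S_N(j)=0$ whenever $Q_{N,j}$ meets $X$. By Lemma \ref{max}, applied to the submartingale $|S_l|$, the inequality holds for $S$. Now let $S\to T$ in $B$ and use (\ref{slopes}).

(b) Put $P_kT=\sum_jT_k(j)\varphi_{k,j}$. Then $P_{l+1}T-P_lT$ is (\ref{layer}) with $q=1$ and $v=T_{l+1}$. By (\ref{slopes}) and Lemma \ref{est}(b), the sequence $P_kT$ is bounded in $B$. For $\eta\in C_c^\infty$, the functions $P_k\eta$ are bounded in $BV$ and tend to $\eta$ in $L^1$, hence in $B_1$ by Lemma \ref{est}(a). Since $\langle P_kT,\eta\rangle=\langle T,P_k\eta\rangle$, we have $P_kT\to T$ as distributions.

Fix $k$. Choose a finite set $Z\subset\ZZ^n$ outside which $|T_k|\le2^{-k}$. Then choose $N>k$ so large that $a=\kappa_k^N$ satisfies
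$$|T_k(j)|\le2C_0\max_{|i-j|\le1}a(i)\qquad(j\in Z).$$
For $j\in Z$, let $j'=j$ if $a(j)\ge1$. Otherwise let $j'$ be a point where this maximum is attained. Since $\Lip(a)\le1$, we have $|T_k(j)|\le4C_0a(j')$ in both cases, and $|T_k(j)|\le4C_0$ if $j'\ne j$. Hence
$$m_k(i)=\sum_{j\in Z:\ j'=i}T_k(j)$$
satisfies $|m_k|\le4\cdot3^nC_0\,a$, and $\sum_{j\in Z}T_k(j)(\varphi_{k,j'}-\varphi_{k,j})$ is a layer of level $k$ and size $CC_0$.

Apply Lemma \ref{transport} to $m_k$ and $(\kappa_l^N)_{k\le l\le N}$, and denote the final function $S^N$ by $V^k$. The coefficient $m_N(j)$ vanishes whenever $Q_{N,j}$ meets $X$. So $V^k$ is Lipschitz with compact support in $U$, and $V^k\in b(U)$.

The difference $V^k-P_kT$ is the sum of a function bounded by $2^{-k}$ and of layers of size $CC_0$, at most two for each level $l\ge k$. By Lemma \ref{est}(b), the sequence $V^k$ is bounded in $B$ and tends to $T$ as distributions. By (i), it tends to $T$ weakly in $b$. The closed subspace $b(U)$ is weakly closed, so $T\in b(U)$.
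\end{proof}

\paragraph{Proofs of the main theorems.}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemma \ref{reduce}, Theorem \ref{individual} and (\ref{slopes}).

For (b), suppose first that $\kappa^*\le C\hat\kappa$, and let $T\in b$ vanish in $X^\circ$. A positive multiple of $(|T_l|)$ is a competitor for $\kappa^*$, so $|T_k|\le C_0\hat\kappa_k$ for some $C_0$. By Theorem \ref{individual}(b), $T\in b(U)$. Lemma \ref{reduce} gives $H(X)=A(X)$.

Conversely, suppose $H(X)=A(X)$. Let $(a_l)_{l\ge k}$ be a competitor for $\kappa^*_k(j_0)$. The function
$$m_k(j)=\big(a_k(j_0)-|j-j_0|\big)_+$$
is finitely supported, has slope at most $1$, and satisfies $0\le m_k\le a_k$. Apply Lemma \ref{transport} with $\theta=1$. Since $\Lip(a_l)\to0$, Lemma \ref{est}(b) shows that $S^l$ converges in norm to some $T\in b$, with $\|T-S^k\|\le C$.

We have $|\nabla S^k|\le C2^k$. Together with (\ref{slopes}), this gives $\Lip(T_l)\le C$ for all $l\ge k$, with $C$ depending only on $n$. Also, $S^l$ is supported on cubes $Q_{l,i}$ that are not contained in $X^\circ$, so $T$ vanishes in $X^\circ$. By Lemma \ref{reduce} and Theorem \ref{individual}(a), $|T_k|\le C\kappa_k$.

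Finally, $\sum_{|i-j_0|\le1}\varphi_{k,i}=1$ on $Q_{k,j_0}$. So Lemma \ref{transport}(b) yields
$$a_k(j_0)\le\sum_{|i-j_0|\le1}T_k(i)\le3^nC\hat\kappa_k(j_0).$$
Take the supremum over the competitors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}(a)]
Let $T\in b$ vanish in $X^\circ$. We may assume that $T$ is real and, by (\ref{slopes}), that its slopes are at most $1/2$. Theorem \ref{sizeD} gives $|T_k|\le C\kappa_k$. Now apply Theorem \ref{individual}(b) and Lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thick} and \ref{size}(b)]
Let $Y$ be an obstructed set, and put
$$X=\overline{Y^\circ}\times[0,1]^{n-1}.$$
Then $X^\circ=Y^\circ\times(0,1)^{n-1}$, $X=\overline{X^\circ}$, and the complement of $X$ is connected. We claim that $H(X)\ne A(X)$.

Take $\chi\in C_c^\infty((0,1)^{n-1})$ with $\int\chi=1$, and let $T=\mu\otimes\chi$. The map $S\mapsto S\otimes\chi$ is bounded from $B(\RR)$ to $B(\RR^n)$ by (ii), and it preserves test functions. So $T\in b$ by Lemma \ref{est}(c). Since $K\cap Y^\circ=\emptyset$, $T$ vanishes in $X^\circ$.

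Let $G=g\otimes\one_{[0,1]^{n-1}}$, with $g$ as in (\ref{obs}). Cut $[0,1]^{n-1}$ into equal cubes of side between $|I_i|/2$ and $|I_i|$. Lemma \ref{est}(a), applied to each piece, gives
$$\big\|\alpha_i\otimes\one_{[0,1]^{n-1}}\big\|_{B_1}\le C|I_i|.$$
So the series defining $G$ converges in $B_1$. Since $\mu$ has no atoms, mollification shows that $T$ acts on each term by integration. Hence
$$\langle T,G\rangle=\mu([0,1])+\sum_it_i\int\alpha_i\,d\mu=1.$$
On the other hand, $G=0$ a.e.\ in $U$, because $|\partial Y|=0$. So $G$ annihilates $b(U)$, and $T\notin b(U)$. The claim follows from Lemma \ref{reduce}.

The boundary of $X$ lies in the union of $\partial Y\times[0,1]^{n-1}$ and finitely many hyperplanes. So the set of Lemma \ref{lineB} proves Theorem \ref{size}(b).

For Theorem \ref{thick}, take the set of Lemma \ref{lineA}, and consider a cube centered at $(x_1,x')\notin X^\circ$. If $x_1\notin Y^\circ$, at least a quarter of the cube lies outside $X$, by that lemma. If $x'\notin(0,1)^{n-1}$, at least half of it does.
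\end{proof}

We can now verify (\ref{naive}) for the set of Theorem \ref{thick}. The capacity there is
$$\gamma(E)=\sup\big\{|\langle T,1\rangle|:\ T\in b,\ \|T\|\le1,\ T\text{ has compact support in }E\big\}.$$
Testing $T$ against $\one_{2Q}$ minus a disjoint adjacent translate, Lemma \ref{est}(a) gives $\gamma(Q)\le C|Q|$. Since $L^\infty\subset B$, we have $\gamma(E)\ge c|E|$ for open $E$. If $Q$ is not contained in $X^\circ$, then $|3Q\setminus X|\ge|Q|/4$, and (\ref{naive}) follows. If $Q\subset X^\circ$, there is nothing to prove.

\medskip

It remains to prove the estimates that we postponed.

\begin{proof}[Proof of Lemma \ref{est}]
(a) We always have $\|\psi_m*g\|_1\le C\|g\|_1$. For $m\ge1$ we have $\int\psi_m=0$, so $\|\psi_m*g\|_1\le C2^{-m}\|\nabla g\|_1$. Summing the geometric means of these two bounds gives the first inequality. If $\int g=0$ and $g$ is supported in a cube of side $\ell$, then also $\|\psi_m*g\|_1\le C2^m\ell\|g\|_1$. Use this bound when $m=0$ or $2^m\ell\le1$, and the gradient bound otherwise.

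(b) For $m>l$, we have $\|\psi_m*A_l\|_\infty\le C2^{-m}\|\nabla A_l\|_\infty\le C\theta2^{l-m}$. For $m\le l$, the cancellation of the terms of $A_l$ gives
$$|\psi_m*A_l(x)|\le C\theta2^{-l}\sum_j2^{-ln}\sup_{y\in2Q_{l,j}}|\nabla\psi_m(x-y)|\le C\theta2^{m-l}.$$
In the same way, $|\langle A_l,\eta\rangle|\le C_\eta\theta2^{-l}$. Now sum over $l$.

(c) Let $m\ge1$, and choose $N$ with $4^N\le2^m<4^{N+1}$. Since $|d_N(x)-d_N(y)|\le\sigma_N(1+4^N|x-y|)$, we have $\|\psi_m*d_N\|_\infty\le C\sigma_N$. For $l\ge N$, the function $d_{l+1}-d_l$ is bounded by $\epsilon_{l+1}$ and has mean zero on each interval of generation $l$. So
$$\|\psi_m*(d_{l+1}-d_l)\|_\infty\le C\epsilon_{l+1}2^m4^{-l}.$$
Summing, $\|\psi_m*\mu\|_\infty\le C(\sigma_N+\epsilon_{N+1})$, which tends to $0$ as $m\to\infty$. Therefore the Schwartz functions $\sum_{m\le M}\psi_m*\mu$ converge to $\mu$ in $B$, and $\mu\in b$.
\end{proof}

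\end{document}
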